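# A short proof of exact recovery for enhanced matrix completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Chi proved that a sum of $r$ complex sinusoids on a grid of $n$ points can be recovered from $O(\mu_1c_{\rm s}r\log^4 n)$ random samples by minimizing the nuclear norm of its multi-fold Hankel matrix. We prove their theorem with one concentration estimate and a telescoping sum. The only external tool is the matrix Bernstein inequality. The proof works in every dimension and for all pencil parameters, and it lowers the sample size to $O(\mu_1c_{\rm s}r\log(2\mu_1c_{\rm s}r)\log n)$.

## 1. The theorem

We write $\|\cdot\|$ for the operator norm of a matrix or the Euclidean length of a vector, and $\|\cdot\|_*$ for the nuclear norm. The inner product is $\langle Z,H\rangle=\operatorname{tr}(Z^*H)$, and $\circ$ is the entrywise product. Logarithms are natural unless a base is shown.

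Fix sizes $n_1,\dots,n_K$ with $n=n_1\cdots n_K\ge2$, and pencil parameters $1\le k_\kappa\le n_\kappa$. Let $\mathcal I=\prod_\kappa\{0,\dots,n_\kappa-1\}$. The *enhanced matrix* of $x\in\mathbb C^{\mathcal I}$ is

$$
(\mathcal Hx)_{ij}=x_{i+j},\qquad i\in\prod_\kappa\{0,\dots,k_\kappa-1\},\quad j\in\prod_\kappa\{0,\dots,n_\kappa-k_\kappa\}.
$$

Call its size $d_1\times d_2$, and put $c_{\rm s}=\max\{n/d_1,n/d_2\}$. Given the values of $x$ on $\Omega\subseteq\mathcal I$, enhanced matrix completion is the program

$$
\text{minimize }\|\mathcal Hz\|_*\quad\text{subject to } z_a=x_a\ \ (a\in\Omega).\tag{EMaC}
$$

The signal is $x_a=\sum_{u=1}^r\alpha_ue^{2\pi\mathrm i\,f_u\cdot a}$, with $r\ge1$, arbitrary amplitudes $\alpha_u\in\mathbb C$, and frequencies $f_u\in[0,1)^K$. Then

$$
\mathcal Hx=\sqrt{d_1d_2}\;E_L\operatorname{diag}(\alpha)E_R,\qquad (E_L)_{iu}=\frac{e^{2\pi\mathrm i f_u\cdot i}}{\sqrt{d_1}},\quad (E_R)_{uj}=\frac{e^{2\pi\mathrm i f_u\cdot j}}{\sqrt{d_2}}.
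$$

The incoherence condition of Chen and Chi [1] is

$$
\sigma_{\min}(E_L^*E_L)\ge1/\mu_1,\qquad \sigma_{\min}(E_RE_R^*)\ge1/\mu_1.\tag{1}
$$

Both Gram matrices have unit diagonal, so $\mu_1\ge1$.

A *random sample of size $m$* means either a uniformly random $m$-element subset of $\mathcal I$ or the set of values of $m$ independent uniform draws. Our results hold in both models.

**Theorem 1.** *Assume (1), and put $s=\min\{\mu_1c_{\rm s}r,\,n\}$. Let $\Omega$ be a random sample of size*

$$
m\ge4500\,s\log(2s)\log n.\tag{2}
$$

*Then, with probability exceeding $1-n^{-2}$, $x$ is the unique solution of (EMaC).*

The main theorem of [1] (Theorem 1 there) is this conclusion for $K=2$ under the condition $m>c_1\mu_1c_{\rm s}r\log^4n$, with $c_1$ universal. Since $\log(2s)\le2\log n\le5\log^3n$, Theorem 1 contains it in full.

### Previous work

The proof in [1] builds an approximate dual certificate by the golfing scheme of Gross [4]. It uses seven lemmas and an auxiliary dyadic decomposition lemma. These include four separate concentration estimates and involve two norms weighted by the lengths of the antidiagonals.

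Ye, Kim, Jin and Lee [2] extended this method to one-dimensional Hankel matrices under standard incoherence. Their bound has the same factor $\log^4n$, reduced to $\log^2n$ for wrap-around Hankel matrices. The October 2026 preprint [3] still quotes the $\log^4n$ bound for this program. I know of no proof of the theorem simpler than those in [1, 2].

More is known when matrix entries are sampled individually. Recht [5] gave a short golfing proof under an additional joint incoherence assumption. Yudong Chen [6] removed that assumption by tracking row and column lengths, obtaining $O(\mu rd\log^2d)$ samples for a $\mu$-incoherent $d\times d$ matrix. Ding and Chen [7] obtained $O(\mu rd\log(2\mu r)\log d)$, and the recent preprints [8, 9] reach $O(\mu rd\log d)$. These theorems do not cover (EMaC), where one sample reveals a whole antidiagonal.

### What is new

We keep Gross's idea of iterating over independent batches [4] and Yudong Chen's idea of controlling row and column lengths [6]. Three changes remove most of the remaining work.

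1. **We mask antidiagonals instead of averaging them.** An antidiagonal meets each row and column at most once. Masking it therefore gives the same diagonal variance bounds as sampling its entries independently. No weighted norms or dyadic decomposition are needed.
2. **A single norm contracts.** This leaves one probabilistic lemma.
3. **The iteration absorbs its own remainder.** We run it from each antidiagonal as well as from the sign matrix. This replaces both the near-isometry lemma on the tangent space and the approximate-certificate lemma. It also cuts the number of batches from $O(\log n)$ to $O(\log 2s)$.

## 2. A more general statement

Label the cells of a $d_1\times d_2$ array by the elements of a set $\mathcal I$ of size $n\ge2$. Assume that every label is used and that

$$
\text{no label occurs twice in the same row or in the same column.}\tag{3}
$$

In particular $d_1,d_2\le n$. Let $B_a$ be the $0$–$1$ indicator matrix of label $a$, let $w_a\ge1$ be its number of ones, and put $\mathcal Hx=\sum_ax_aB_a$. The enhanced matrix is the case where cell $(i,j)$ has label $i+j$.

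Fix $x$. Take a compact singular value decomposition $\mathcal Hx=U\Sigma V^*$, and put $P=UU^*$ and $Q=VV^*$.

**Theorem 2.** *Let $1\le s\le n$ and $\nu=s/n$. Suppose that*

$$
\|Pe_i\|^2\le\nu,\qquad\|Qe_j\|^2\le\nu\qquad\text{for all }i,j.\tag{4}
$$

*Let $\Omega$ be a random sample whose size satisfies (2). Then, with probability exceeding $1-n^{-2}$, every $h\in\mathbb C^{\mathcal I}$ that vanishes on $\Omega$ satisfies*

$$
\|\mathcal H(x+h)\|_*\ \ge\ \|\mathcal Hx\|_*+\tfrac14\max_a w_a|h_a|.\tag{5}
$$

**Proof of Theorem 1 from Theorem 2.** The range of $P$ lies in that of $E_L$, so (1) gives

$$
P\preceq E_L(E_L^*E_L)^{-1}E_L^*\preceq\mu_1E_LE_L^*.
$$

Hence $\|Pe_i\|^2=P_{ii}\le\min\{\mu_1r/d_1,1\}\le s/n$. The same argument with $E_R^*$ bounds $\|Qe_j\|^2$. So (4) holds, and (5) shows that every feasible point other than $x$ has a strictly larger objective value. ∎

## 3. Proof of Theorem 2

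We use the following standard inequality.

**Matrix Bernstein inequality** [10, Theorem 1.6]. *Let $S_1,\dots,S_b$ be independent, mean-zero, complex $D_1\times D_2$ random matrices with $\|S_t\|\le R$. Suppose that $\sum_t\mathbb ES_tS_t^*$ and $\sum_t\mathbb ES_t^*S_t$ both have norm at most $\sigma^2$. Then for $\theta>0$,*

$$
\Pr\Big\{\Big\|\sum_tS_t\Big\|\ge\theta\Big\}\le(D_1+D_2)\exp\Big(-\frac{\theta^2/2}{\sigma^2+R\theta/3}\Big).
$$

### 3.1 The norm

For a $d_1\times d_2$ matrix $Z$, define

$$
Z^\perp=(I-P)Z(I-Q),\qquad \Pi Z=Z-Z^\perp=ZQ+PZ-PZQ,
$$

and

$$
N(Z)=\max\Big\{\|Z\|,\ \ \max_i\frac{\|e_i^*ZQ\|}{\sqrt\nu},\ \ \max_j\frac{\|PZe_j\|}{\sqrt\nu}\Big\}.
$$

**Lemma 3.** *If $N(Z)\le1$, then every row and column of $\Pi Z$ has squared length at most $2\nu$, and every entry has modulus at most $3\nu$.*

*Proof.* Row $i$ of $\Pi Z$ is $e_i^*ZQ+(e_i^*P)Z(I-Q)$. The two terms are orthogonal, and each has length at most $\sqrt\nu$. The argument for columns is symmetric. Finally,

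$$
(\Pi Z)_{ij}=(e_i^*ZQ)(Qe_j)+(e_i^*P)(PZe_j)-(e_i^*P)Z(Qe_j),
$$

and each term has modulus at most $\nu$. ∎

### 3.2 One batch contracts the norm

A *batch* is a sequence $a_1,\dots,a_b$ of independent uniform labels. Its error operator is

$$
\mathcal EF=F-\frac nb\sum_{t=1}^bB_{a_t}\circ F .
$$

**Lemma 4.** *For each fixed $Z$, we have $N(\mathcal E\Pi Z)\le\frac14N(Z)$ except with probability at most $6n^2e^{-b/(80s)}$.*

*Proof.* By homogeneity assume $N(Z)=1$, and put $F=\Pi Z$. The quantity $N(\mathcal EF)$ is the maximum of $\|A(\mathcal EF)C\|$ over the $1+d_1+d_2\le3n$ pairs

$$
(A,C)=(I,I),\qquad(e_i^*,\,Q/\sqrt\nu),\qquad(P/\sqrt\nu,\,e_j).
$$

Fix one pair, and put $M_a=A(B_a\circ F)C$. We claim that

$$
\|M_a\|\le3\nu,\qquad\Big\|\sum_aM_aM_a^*\Big\|\le2\nu,\qquad\Big\|\sum_aM_a^*M_a\Big\|\le2\nu.\tag{6}
$$

For the pair $(I,I)$, condition (3) says that $M_a$ has at most one nonzero entry in each row and column. Its norm is therefore the largest modulus of its entries. The two sums in (6) are diagonal, and their diagonal entries are the squared row lengths and the squared column lengths of $F$. So Lemma 3 gives (6).

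For the pair $(e_i^*,Q/\sqrt\nu)$, we have $M_a=0$ unless label $a$ occurs in row $i$. If it does, it occurs in a single cell $(i,j)$, and $M_a=F_{ij}\,e_j^*Q/\sqrt\nu$ has norm at most $|F_{ij}|\le3\nu$. Both sums in (6) then have norm at most $\sum_a\|M_a\|^2\le\sum_j|F_{ij}|^2\le2\nu$. The third kind of pair is symmetric. This proves (6).

Now let $M=\sum_aM_a=AFC$. Then

$$
A(\mathcal EF)C=\sum_{t=1}^bS_t,\qquad S_t=\frac{M-nM_{a_t}}b .
$$

The $S_t$ are independent and have mean zero. By (6) and $n\nu=s$, we have $\|S_t\|\le6s/b$ and

$$
\sum_t\mathbb ES_tS_t^*=\frac1b\Big(n\sum_aM_aM_a^*-MM^*\Big)\preceq\frac{2s}bI .
$$

The same bound holds for $\sum_t\mathbb ES_t^*S_t$. Bernstein's inequality with $\theta=1/4$ gives

$$
\Pr\{\|A(\mathcal EF)C\|\ge\tfrac14\}\le2n\,e^{-b/(80s)}.
$$

A union bound over the pairs completes the proof. ∎

### 3.3 Telescoping

It suffices to treat independent draws. Indeed, for $m\le n$, the set of values of $m$ draws can be enlarged by uniformly chosen new labels until it has $m$ elements. By symmetry the result is a uniform $m$-element subset, and any $h$ vanishing on it vanishes on the draws.

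**The good event.** Put

$$
L=\lceil\log_4(18s)\rceil,\qquad b=\lceil880\,s\log n\rceil .
$$

Then $L\le5.1\log(2s)$ and $b\le882\,s\log n$, so $Lb\le m$. Also $L\le2n$. Split the first $Lb$ draws into $L$ batches, with error operators $\mathcal E_1,\dots,\mathcal E_L$.

Let $Z_0$ be any of the $n+1$ matrices $UV^*$ and $B_a$ $(a\in\mathcal I)$. Each has operator norm at most $1$. The rows and columns of $UV^*$ have lengths $\|Pe_i\|$ and $\|Qe_j\|$. Each row or column of $B_a$ is zero or a coordinate vector. So (4) gives $N(Z_0)\le1$ in all cases. Define

$$
Z_\ell=\mathcal E_\ell\Pi Z_{\ell-1}\qquad(1\le\ell\le L).
$$

The matrix $Z_{\ell-1}$ depends only on earlier batches, so Lemma 4 applies conditionally on those batches. Hence

$$
N(Z_\ell)\le4^{-\ell}\quad\text{for all }\ell\le L\text{ and all }n+1\text{ choices of }Z_0,\tag{7}
$$

except with probability at most $(n+1)L\cdot6n^2\cdot n^{-11}\le24n^{-7}<n^{-2}$. Assume (7). The rest of the proof is deterministic.

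**The basic inequality.** Let $h$ vanish on $\Omega$, and put

$$
H=\mathcal Hh,\qquad\gamma=\max_aw_a|h_a|=\max_a|\langle B_a,H\rangle| .
$$

Note that $\sum_{i,j}|H_{ij}|=\sum_aw_a|h_a|\le n\gamma$.

The matrix $H$ is zero on every cell whose label was drawn. Thus $\langle\mathcal E_\ell F,H\rangle=\langle F,H\rangle$ for every $F$, and so

$$
\langle\Pi Z_{\ell-1},H\rangle=\langle Z_\ell,H\rangle=\langle Z_\ell,H^\perp\rangle+\langle\Pi Z_\ell,H\rangle .
$$

Summing over $\ell$ gives

$$
\langle\Pi Z_0,H\rangle=\sum_{\ell=1}^L\langle Z_\ell,H^\perp\rangle+\langle\Pi Z_L,H\rangle .
$$

By (7), $\sum_{\ell=1}^L\|Z_\ell\|\le\frac13$. By (7) and Lemma 3, the entries of $\Pi Z_L$ have modulus at most $3\nu4^{-L}\le1/(6n)$. Therefore

$$
|\langle\Pi Z_0,H\rangle|\le\tfrac13\|H^\perp\|_*+\tfrac16\gamma.\tag{8}
$$

We use this inequality twice.

**First take $Z_0=B_a$,** where $a$ attains the maximum defining $\gamma$. Since $\|B_a\|=1$,

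$$
\gamma\le|\langle B_a,H^\perp\rangle|+|\langle\Pi B_a,H\rangle|\le\tfrac43\|H^\perp\|_*+\tfrac16\gamma .
$$

Hence

$$
\|H^\perp\|_*\ge\tfrac58\gamma.\tag{9}
$$

**Then take $Z_0=UV^*$,** for which $\Pi Z_0=UV^*$. We combine (8) with the usual subgradient inequality, as in [11]. Let $H^\perp=U'\Sigma'V'^*$ be a compact singular value decomposition, and put $W=U'V'^*$, with $W=0$ if $H^\perp=0$. Then $W=W^\perp$, so $\|UV^*+W\|\le1$. It follows that

$$
\begin{aligned}
\|\mathcal Hx+H\|_*&\ge\operatorname{Re}\langle UV^*+W,\ \mathcal Hx+H\rangle\\
&=\|\mathcal Hx\|_*+\operatorname{Re}\langle UV^*,H\rangle+\|H^\perp\|_*\\
&\ge\|\mathcal Hx\|_*+\tfrac23\|H^\perp\|_*-\tfrac16\gamma&&\text{by (8)}\\
&\ge\|\mathcal Hx\|_*+\tfrac14\gamma&&\text{by (9).}
\end{aligned}
$$

This is (5). Theorems 2 and 1 are proved. ∎

## 4. Bounded noise

Inequality (5) also gives the stability theorem of [1] (Theorem 2 there). The error bound in [1] is $5n^3\delta$, which [2] improved to $O(n^2\delta)$ in one dimension.

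**Corollary 5.** *Suppose that (5) holds for all $h$ vanishing on $\Omega$, and that $\|(y-x)|_\Omega\|\le\delta$. If $\hat x$ minimizes $\|\mathcal Hz\|_*$ subject to $\|(y-z)|_\Omega\|\le\delta$, then*

$$
\|\mathcal H\hat x-\mathcal Hx\|_{\rm F}\le10\,n^{3/2}\delta .
$$

*Proof.* Write $\hat x-x=g+h$, where $g$ is supported on $\Omega$ and $h$ vanishes on $\Omega$. Then $\|g\|\le2\delta$. Since $w_a\le n$ and $\operatorname{rank}\mathcal Hg\le n$, we have $\|\mathcal Hg\|_{\rm F}\le2\sqrt n\,\delta$ and $\|\mathcal Hg\|_*\le2n\delta$. As $x$ is feasible,

$$
\|\mathcal H(x+h)\|_*\le\|\mathcal H\hat x\|_*+\|\mathcal Hg\|_*\le\|\mathcal Hx\|_*+2n\delta .
$$

By (5), $w_a|h_a|\le8n\delta$ for every $a$. Since $w_a\ge1$, this gives $\|\mathcal Hh\|_{\rm F}^2=\sum_aw_a|h_a|^2\le n(8n\delta)^2$. The triangle inequality finishes the proof. ∎

## 5. Remarks

**Comparison with the original proof.** The steps correspond as follows.

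| In [1] | Here |
|---|---|
| Weighted incoherence estimates and dyadic decomposition (Lemmas 2, 7, 12) | Bound (4) and Lemma 3 |
| Concentration in three norms (Lemmas 4, 5, 6) | Lemma 4 |
| Near-isometry on the tangent space and the approximate-certificate criterion (Lemmas 3, 1) | The two uses of (8) |

The sampling operator in [1] replaces the entries on a sampled antidiagonal by their average. Its variance is then bounded through the weighted norm

$$
\|F\|_{\mathcal A,2}^2=\sum_a|\langle B_a,F\rangle|^2/w_a^2,
$$

whose estimation costs a factor $\log^2n$. Averaging is unnecessary because the sampled terms are only ever paired with $H$, which vanishes on those cells entry by entry.

Masking also handles unbalanced pencil parameters, for which the weighted estimate can fail. Take $n_1=n_2=k_2=d$ and $k_1=r=\mu_1=1$. Then every $w_a$ equals $1$, so $\|UV^*\|_{\mathcal A,2}^2=1$, whereas Lemma 7 of [1] asserts the bound $4(\log d)^2/d$. The proof above needs no restriction on the pencil parameters.

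**Other sampling patterns.** Theorem 2 uses only (3) and (4). It therefore covers Toeplitz and wrap-around Hankel matrices. Giving each cell its own label recovers the $O(\mu rd\log^2d)$ bound of [6] for ordinary matrix completion.

**Sharpness.** For independent draws, (2) is optimal in general up to a constant and the factor $\log(2s)$. This follows from the Dirac comb example of [12]. Take $K=1$, $r\ge2$, $n$ divisible by $2r$, and $k_1=n/2$. Let $x$ be the indicator of the multiples of $r$, whose frequencies are $0,1/r,\dots,(r-1)/r$.

For $d\in\{d_1,d_2\}$, the corresponding Gram matrix has eigenvalues at least $r\lfloor d/r\rfloor/d\ge1/2$. So (1) holds with $\mu_1=2$, and $c_{\rm s}=2$. All draws miss the support of $x$ with probability $(1-1/r)^m\ge4^{-m/r}$, and then (EMaC) returns zero. Failure probability at most $n^{-2}$ thus requires $m\ge r\log_2n$.

**Scope.** We do not decide whether the factor $\log(2s)$ can be removed. We also do not treat the separate results of [1] on sparse outliers (Theorem 3 there) and on an averaged form of incoherence (Theorem 4 there).
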